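\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact Ground State and Long-Range Order of a Skyrmion Crystal\\ Generated by Dzyaloshinskii-Moriya Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a skyrmion crystal with true long-range order exists at nonzero temperature in two dimensions. The model is the classical Heisenberg magnet on the square lattice with ferromagnetic exchange $J$, Dzyaloshinskii-Moriya interaction $D$, a perpendicular field $H$ and a single-ion anisotropy $K$. The anisotropy may have either sign and be arbitrarily weak. For every $K\ne0$ and small $J$ and $H$, the ground states are exactly the eight translates of a square crystal with one skyrmion per eight sites. At weak anisotropy and field this phase ends at $J=|K|/2\pi$, to leading order. At low temperature the crystal keeps its Bragg peaks in the thermodynamic limit, and its lifetime under single-spin Monte Carlo dynamics grows at least exponentially with the linear size. The peaks disappear at a finite temperature.
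\begin{description}
\item[PACS numbers: 75.10.Hk ; 75.25.-j ; 05.50.+q]
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

Skyrmions entered physics as a model of the nucleon \cite{Skyrme} and are now a central subject in magnetism.

In magnets without an inversion center they are produced by the Dzyaloshinskii-Moriya (DM) interaction \cite{Dzyaloshinskii,Moriya}, which twists the spins with a definite handedness. In a field, its competition with exchange leads to periodic arrays of skyrmions \cite{Bogdanov}. Such arrays have been seen in MnSi \cite{Muhlbauer}, in Fe$_{0.5}$Co$_{0.5}$Si \cite{Yu} and, with a square cell of atomic size, in an iron monolayer \cite{Heinze}.

Whether a two-dimensional array remains a crystal at temperature $T>0$ has been studied by simulation. El Hog, Bailly-Reyre and Diep \cite{ElHog} considered the square lattice with nearest-neighbor (NN) exchange $J$, DM interaction $D$ and field $H$. They obtained a skyrmion crystal by local energy minimization. By extrapolating Monte Carlo (MC) data to infinite time, they concluded that it survives up to a finite transition temperature. Nishikawa, Hukushima and Krauth \cite{Nishikawa} then found that at $D=J$ the array is incommensurate and floats on the lattice, so that its positional correlations decay algebraically. They noted that true positional order requires locking to the lattice, and that commensurate square arrays have a higher energy at these couplings. Square arrays have been obtained numerically in the presence of anisotropy \cite{Yi,Lin}, and skyrmions a few sites wide in the limit $J=0$ \cite{Stepanov}.

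The rigorous literature deals with continuum models at $T=0$. It covers the existence of a single skyrmion \cite{Melcher}, its symmetry and uniqueness \cite{Duan,DiFratta,Li}, and the minimal energy at each topological charge for a special potential \cite{Ibrahim}. We have found in it no proof that a skyrmion array is the ground state (GS) among all configurations, or that it orders at $T>0$.

Here we prove both statements, and the existence of a phase transition, for the Hamiltonian of Ref.~\onlinecite{ElHog} with a single-ion anisotropy $K$ added. Any $K\neq0$, however small, locks a skyrmion crystal to the lattice in an open region of couplings where $D$ dominates $J$ and $H$. We also find the exact leading behavior of the phase boundary at weak anisotropy. The point $D=J$, $K=0$ of the simulations lies outside this region.

Section \ref{Model} presents the model and determines the GS. Section \ref{Stability} establishes the order at low $T$, the lifetime of the crystal and the transition. Section \ref{Concl} concludes.

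\section{Model and Ground State}\label{Model}

Unit spins $\mathbf S_i$ occupy the sites $i=(x,y)$ of an $N\times N$ square lattice with periodic boundary conditions, where $N$ is a multiple of 4. The Hamiltonian is
\begin{equation}\label{H}
\cH=-J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j
+D\sum_i\big[(\mathbf S_i\wedge\mathbf S_{i+x})\cdot\hat x+(\mathbf S_i\wedge\mathbf S_{i+y})\cdot\hat y\big]
-H\sum_iS_i^z-K\sum_i(S_i^z)^2 .
\end{equation}
We take $D=1$ and $k_B=1$. Put $z=S^z$ and $\mathbf u=(-S^y,S^x)$, which is a rotation of all spins about $\hat z$. For a function $F$ on the lattice define
\[
(XF)_i=F_{i+x}+F_{i-x},\quad (YF)_i=F_{i+y}+F_{i-y},\quad A=X+Y,\quad
(\nabla F)_i=(F_{i+x}-F_{i-x},\,F_{i+y}-F_{i-y}).
\]
Let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ be the scalar product and norm obtained by summing over sites and components. Then
\begin{equation}\label{H2}
\cH=-\tfrac J2\big(\ip{z}{Az}+\ip{\mathbf u}{A\mathbf u}\big)-\ip{\mathbf u}{\nabla z}-H\sum_i z_i-K\|z\|^2 .
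\end{equation}

\medskip\noindent\emph{The crystal.}
Let $f$ have period 4, with $f(0)=f(1)=1$ and $f(2)=f(3)=-1$. Then $\sigma_i=f(x)f(y)$ is a checkerboard of $2\times2$ blocks. Consider the configuration
\begin{equation}\label{crystal}
z_i=m+a\sigma_i,\qquad
\mathbf u_i=\frac{s_{\sigma_i}}{\sqrt2}\big(f(x+1)f(y),\,f(x)f(y+1)\big),\qquad
s_\pm=\sqrt{1-(m\pm a)^2}.
\end{equation}
Its unit cell has eight sites. Since $A\sigma=0$ and neighboring vectors $\mathbf u$ are orthogonal, its energy per site is
\begin{equation}\label{Ema}
E(m,a)=-2Jm^2-\sqrt2\,a(s_++s_-)-Hm-K(m^2+a^2).
\end{equation}
Set $\lambda=K+\sqrt{K^2+8}$, so that $1-8/\lambda^2=2K/\lambda$. For $H=0$ and any $J$, the function $E$ has the critical point $m=0$, $a=a_0=\lambda/\sqrt{\lambda^2+8}$, where $E=-\lambda/2$. The Hessian there is diagonal, with entries
\[
\lambda^3/8+8/\lambda-4J\qquad\text{and}\qquad 2\sqrt{K^2+8}/(1-a_0^2).
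\]
By the implicit function theorem this point continues smoothly to small $J$ and $H$, uniformly for bounded $K$. From now on $(m,a)$ is this critical point and $E_0=E(m,a)$. The symmetry $(m,H)\to(-m,-H)$ gives
\begin{equation}\label{small}
m=O(H),\qquad a=a_0+O(H^2),\qquad E_0=-\lambda/2+O(H^2),
\end{equation}
and $m$ has the sign of $H$. The eight translates of (\ref{crystal}) are called the \emph{crystals} and are written $\mathbf S^1,\dots,\mathbf S^8$.

To count skyrmions we add the solid angles of spherical triangles \cite{Berg}. Each plaquette is cut into four triangles at its center, where we place the mean of the four spins. The total charge is the degree of the normalized piecewise linear interpolation.

The cell of (\ref{crystal}) has eight plaquettes. On four of them one component of $\mathbf u$ has a constant sign. On the other four, $\mathbf u$ vanishes only at the center:
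\begin{itemize}
\item one plaquette has winding number $+1$ and $z=m-a<0$ at the center;
\item one has winding number $+1$ and $z=m+a>0$;
\item two have winding number $-1$ and $z=m$.
\end{itemize}
For $H\neq0$ the pole opposite to the field is therefore covered exactly once, and the charge per cell is $-\operatorname{sgn}H$.

The symmetric subdivision matters at this atomic scale, since a fixed diagonal treats the last two plaquettes differently and gives zero. The scalar chirality needs no such convention. The quantity $\mathbf S_i\cdot(\nabla^x\mathbf S\wedge\nabla^y\mathbf S)_i$ equals $\pm4as_\pm(s_++s_-)$ where $\sigma_i=\pm1$, so its mean is $-8ma^2\neq0$.

Distances between sites are measured in the maximum norm. Let $\Box_i$ be the $5\times5$ box centered at $i$, and let
\[
d_i=\min_\alpha\max_{j\in\Box_i}|\mathbf S_j-\mathbf S_j^\alpha|
\]
be the local distance to the crystals.

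\begin{theorem}\label{T1}
Given $K_*\geq1$ and $0<\eta<1$, there is $\delta>0$ such that the following holds for $0<|K|\le K_*$ and $0<|H|\le\delta|K|$.

(a) If $0<J\le\delta|K|$, the ground states of (\ref{H}) are exactly the eight crystals, for every $N$.

(b) The same is true if $|K|\le\delta$ and $0<J\le(1-\eta)|K|/2\pi$.

(c) If $|K|\le\delta$ and $(1+\eta)|K|/2\pi\le J\le\delta$, the crystals are not ground states for large $N$.

\noindent In cases (a) and (b) there are translates $h_i$ of one function, with $h_i$ depending only on the spins in $\Box_i$, and constants $c_0,C_0>0$ independent of $N$, such that
\begin{equation}\label{local}
\cH-E_0N^2=\sum_ih_i,\qquad |h_i|\le C_0d_i^2,\qquad \cH-E_0N^2\ge c_0\sum_id_i^2 .
\end{equation}
\end{theorem}

The proof has seven steps. In Steps 1 to 5, $C$ and $O(\cdot)$ involve constants that depend only on $K_*$.

\medskip\noindent\emph{Step 1: completing the square.}
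We use a Luttinger-Tisza decomposition \cite{LT} in which the multiplier depends on the spin. Put $w=z-m$. Let $\rho(w)=\rho_0+\rho_1w$ be the affine function with $\rho(\pm a)=s_\pm/(2\sqrt2a)$, and write $\rho=\rho(w_i)$ at site $i$. By (\ref{small}),
\[
\rho_0=1/\lambda+O(H^2),\qquad \rho_1=O(H).
\]
In particular $\rho>0$. Also $\rho_1\neq0$, because $m\ne0$. Define
\begin{equation}\label{errors}
\mathbf r=\mathbf u-\rho\nabla w,\qquad \mathbf p=(p^x,p^y)=(Xw,Yw),\qquad v=w^2-a^2,\qquad
\cR=\|\mathbf r\|^2+\|\mathbf p\|^2 .
\end{equation}
The fields $\mathbf r,\mathbf p,v$ are bounded and vanish on the crystals, and $Aw=p^x+p^y$. At each site,
\begin{equation}\label{sq}
-\mathbf u\cdot\nabla w=\frac{|\mathbf r|^2}{2\rho}-\frac{1-z^2}{2\rho}-\frac\rho2|\nabla w|^2,\qquad
|\nabla w|^2=8a^2+2Av-|\mathbf p|^2 .
\end{equation}
Inserting this in (\ref{H2}) and using $A\rho=4\rho_0+\rho_1Aw$, we get the identity
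\begin{equation}\label{id}
\cH=\sum_i\Big[\frac{|\mathbf r_i|^2}{2\rho}+\frac\rho2|\mathbf p_i|^2+U(w_i)\Big]-\rho_1\ip{Aw}{v}
-\frac J2\big(\ip{w}{Aw}+\ip{\mathbf u}{A\mathbf u}\big),
\end{equation}
where
\[
U(w)=-\frac{1-(m+w)^2}{2\rho(w)}-4a^2\rho(w)-4\rho_0(w^2-a^2)-H(m+w)-K(m+w)^2-2Jm^2-4Jmw .
\]

Evaluate (\ref{id}) on the configuration (\ref{crystal}) with parameters $(m+\mu,a+\mu')$. Every term except $U$ is of second order in $(\mu,\mu')$. Hence
\[
E(m+\mu,a+\mu')=\tfrac12\big[U(a+\mu+\mu')+U(-a+\mu-\mu')\big]+O(\mu^2+\mu'^2).
\]
As $(m,a)$ is critical, $U'(\pm a)=0$ and $U(a)+U(-a)=2E_0$. Only the first term of $U$ is not a quadratic polynomial, and it gives $U'''=O(H)$ and $U''''=O(H^2)$. Cubic Hermite interpolation at $\pm a$ therefore yields
\begin{equation}\label{U}
U(w)=E_0+\gamma(3a^2w-w^3)+O(H^2)\,v^2,\qquad \gamma=O(H).
\end{equation}
Apply $\xi^3+\xi'^3=\frac32(\xi^2+\xi'^2)(\xi+\xi')-\frac12(\xi+\xi')^3$ to $\xi=w_{i+x}$, $\xi'=w_{i-x}$ and sum over $i$. This gives
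\begin{equation}\label{cubic}
\sum_i(3a^2w_i-w_i^3)=-\tfrac34\ip{Xv}{p^x}+\tfrac14\sum_i(p_i^x)^3 .
\end{equation}

\medskip\noindent\emph{Step 2: the in-plane exchange.}
Write $\mathbf u=\rho_0\nabla w+\rho_1\mathbf b+\mathbf r$ with $\mathbf b=w\nabla w$. Define
\[
g_i^x=b^x_{i+x}+b^x_i=w_{i+x}p^x_{i+x}-w_ip^x_i,\qquad c_i^x=b^x_{i+y}-b^x_i,
\]
and define $g^y,c^y$ by exchanging $x$ and $y$. The fields $\mathbf g$ and $\mathbf c$ vanish on the crystals, and $\|\mathbf g\|\le C\|\mathbf p\|$. Directly from the definitions,
\[
\ip{\mathbf b}{A\mathbf b}=\|\mathbf g\|^2-\|\mathbf c\|^2,\qquad
(Ab^x)_i=g^x_i+g^x_{i-x}+c^x_i-c^x_{i-y},\qquad
(\nabla^xb^x)_i=g^x_i-g^x_{i-x}.
\]
Since $\nabla^{\mathsf T}\nabla=8-X^2-Y^2$, we obtain
\begin{align}
\ip{\mathbf u}{A\mathbf u}={}&8\rho_0^2\ip{w}{Aw}-\rho_0^2\ip{Xp^x+Yp^y}{Aw}+\rho_1^2\big(\|\mathbf g\|^2-\|\mathbf c\|^2\big)\nonumber\\
&-2\rho_0\rho_1\ip{Aw}{\nabla^xb^x+\nabla^yb^y}+\ip{\mathbf r}{A\mathbf r+2\rho_0\nabla Aw+2\rho_1A\mathbf b}.\label{uAu}
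\end{align}
The part of the last term that contains $\mathbf c$ is at most $4|\rho_1|\|\mathbf r\|\|\mathbf c\|\le\frac12\rho_1^2\|\mathbf c\|^2+8\|\mathbf r\|^2$. Thus
\begin{equation}\label{uAu2}
\ip{\mathbf u}{A\mathbf u}\le8\rho_0^2\ip{w}{Aw}-\tfrac12\rho_1^2\|\mathbf c\|^2+C\cR .
\end{equation}

\medskip\noindent\emph{Step 3: the spin length.}
The anisotropy acts through the constraint $|\mathbf u|^2=1-z^2$. The quadratic polynomial $8a^2\rho(w)^2+(m+w)^2-1$ vanishes at $\pm a$, so it equals $(1+8a^2\rho_1^2)v$. By (\ref{sq}), the relation $|\rho\nabla w|^2=|\mathbf u-\mathbf r|^2$ becomes
\[
(1+8a^2\rho_1^2)v+2\rho^2Av=-2\mathbf u\cdot\mathbf r+|\mathbf r|^2+\rho^2|\mathbf p|^2 .
\]
With $B=1+2\lambda^{-2}A=2K/\lambda+2\lambda^{-2}(A+4)$, this reads
\begin{equation}\label{Bv}
Bv=-2\mathbf u\cdot\mathbf r+|\mathbf r|^2+\rho^2|\mathbf p|^2+\zeta,\qquad \|\zeta\|\le C|H|\|v\| .
\end{equation}
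Moreover $\nabla^xv=p^x\nabla^xw$, and likewise for $y$, so $\|\nabla v\|\le C\|\mathbf p\|$.

The Fourier symbol of $B$ is $1+4\lambda^{-2}(\cos k_x+\cos k_y)$. At the four points of $\{0,\pi\}^2$ its values are $1+8/\lambda^2$, $1$, $1$ and $2K/\lambda$, all of modulus at least $|K|/C$. At any other $\mathbf k$ it differs from one of these values by at most $C(|\sin k_x|+|\sin k_y|)$. Parseval's formula then gives
\[
|K|\|v\|\le C(\|Bv\|+\|\nabla v\|)\le C\sqrt\cR+C|H|\|v\|.
\]
As $|H|\le\delta|K|$, we conclude for small $\delta$ that
\begin{equation}\label{V}
V:=|K|\,\|v\|\le C\sqrt\cR .
\end{equation}

It follows from (\ref{Bv}) and (\ref{V}) that $\|(A+4)v\|\le C\sqrt\cR$. Let $\bm\nu_i=(v_i+v_{i+x},\,v_i+v_{i+y})$. The identity $2+2\cos k=\sin^2k+(1+\cos k)^2$ gives
\begin{equation}\label{nu}
\|\bm\nu\|^2=\ip{v}{(A+4)v}\le\tfrac14\|\nabla v\|^2+\tfrac14\|(A+4)v\|^2\le C\cR .
\end{equation}
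Hence $|\sum_iv_i^3|=\frac12|\sum_i(v_i^3+v_{i+x}^3)|\le C\|v\|\sqrt\cR$. Since $w^2=a^2+v$ and $|\mathbf u|^2=1-a^2-v+O(H)$, we find
\begin{equation}\label{vw}
\|vw\|\le a\|v\|+C\sqrt\cR,\qquad
\|v\mathbf u\|\le\big(\sqrt{1-a^2}+C|H|\big)\|v\|+C\sqrt\cR .
\end{equation}

Combining (\ref{id})--(\ref{cubic}), (\ref{uAu2}) and (\ref{V}), we have in cases (a) and (b)
\begin{equation}\label{master}
\cH-E_0N^2\ge\frac\lambda2\|\mathbf r\|^2+\frac1{2\lambda}\|\mathbf p\|^2+\frac J4\rho_1^2\|\mathbf c\|^2
-\frac J2(1+8\rho_0^2)\ip{w}{Aw}-C\delta\cR .
\end{equation}

\medskip\noindent\emph{Step 4: the winding term.}
The term $\ip{w}{Aw}$ is linear in $\mathbf p$ and favors an incommensurate wave vector. We control it by subtracting a total difference. In polar coordinates $(R,\phi)$ of the plane $(\xi_1,\xi_2)$, set
\[
G=\chi(R)\int_0^\phi\Big(1-\frac\pi2|\cos2\phi'|\Big)d\phi' ,
\]
where $\chi$ is smooth, vanishes near $R=0$, and equals $2a^2$ near $R=\sqrt2a$. The integrand has period $\pi/2$ and mean zero. So $G$ is invariant under quarter turns, and its gradient is Lipschitz on bounded sets. On the circle $R^2=2a^2$,
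\[
\partial_2G=\xi_1\Big(1-\frac{\pi}{2a^2}|\xi_1^2-a^2|\Big).
\]
Off the circle, the two sides differ by $O(|R^2-2a^2|)$.

A quarter turn gives $G(w_{i-x},w_i)=G(w_i,w_{i+x}-p_i^x)$. Also $w_i^2+w_{i+x}^2-2a^2=\nu_i^x$. Therefore
\begin{equation}\label{G}
G(w_i,w_{i+x})-G(w_{i-x},w_i)=w_ip_i^x\Big(1-\frac\pi{2a^2}|v_i|\Big)+O\big(|p_i^x|^2+|p_i^x||\nu_i^x|\big).
\end{equation}
The left side sums to zero over the lattice. Adding the same relation for $y$ and using (\ref{nu}) and (\ref{vw}), we get
\begin{equation}\label{wind}
|\ip{w}{Aw}|\le\frac{\pi}{2a^2}\|vw\|\,\|p^x+p^y\|+C\cR\le\frac{\pi}{\sqrt2\,a}\|v\|\|\mathbf p\|+C\cR .
\end{equation}

\medskip\noindent\emph{Step 5: positivity.}
In case (a), Eqs.~(\ref{V}) and (\ref{wind}) give $J|\ip{w}{Aw}|\le C\delta\cR$.

In case (b) we need the best constant in (\ref{V}). Here $\lambda=2\sqrt2+O(\delta)$, $a=1/\sqrt2+O(\delta)$ and $8\rho_0^2=1+O(\delta)$. Take the scalar product of (\ref{Bv}) with $v$ and use (\ref{nu}):
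\[
\frac{2|K|}\lambda\|v\|^2\le2\|\mathbf r\|\|v\mathbf u\|+C\cR+C|H|\|v\|^2 .
\]
Multiplying by $|K|$ and using (\ref{V}) and (\ref{vw}), we find $V^2\le2\|\mathbf r\|V+C\delta\cR$. Thus $V\le2\|\mathbf r\|+C\sqrt{\delta\cR}$, and
\[
\frac J2(1+8\rho_0^2)|\ip{w}{Aw}|\le\frac{2\pi J}{|K|}\|\mathbf r\|\|\mathbf p\|+C\sqrt\delta\,\cR
\le(1-\eta)\Big(\frac\lambda2\|\mathbf r\|^2+\frac1{2\lambda}\|\mathbf p\|^2\Big)+C\sqrt\delta\,\cR .
\]

In both cases we now fix $\delta$ small. Then (\ref{master}) and (\ref{V}) give
\begin{equation}\label{coercive}
\cH-E_0N^2\ge c_1\big(\|\mathbf r\|^2+\|\mathbf p\|^2+\|v\|^2+\|\mathbf c\|^2\big),
\end{equation}
where $c_1>0$ depends on the couplings but not on $N$.

\medskip\noindent\emph{Step 6: local form.}
Let $\omega_i^2$ be the sum of $|\mathbf r|^2+|\mathbf p|^2+v^2+|\mathbf c|^2$ over the sites within distance 5 of $i$. We claim that $d_i\le C\omega_i$. As $d_i\le2$, only small $\omega_i$ needs to be considered.

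In that case $w_j=a\sigma_j+O(\omega_i)$ on these sites, with signs $\sigma_j=\pm1$. The smallness of $\mathbf p$ forces $\sigma_{j+x}=-\sigma_{j-x}$ and $\sigma_{j+y}=-\sigma_{j-y}$. We then have
\[
c_j^x=2a^2(\sigma_{j+y}\sigma_{j+x+y}-\sigma_j\sigma_{j+x})+O(\omega_i),
\]
so the product of the four signs on each plaquette is $+1$. Within distance 3 of $i$, the pattern $\sigma$ is therefore a function of $x$ times a function of $y$, and each factor is a translate of $f$. This is the pattern of one of the crystals. Finally $\mathbf u=\rho\nabla w+\mathbf r$ is within $O(\omega_i)$ of that crystal on $\Box_i$, which proves the claim.

With (\ref{coercive}), the claim gives the last inequality in (\ref{local}). It shows that the crystals are the only ground states.

To construct $h_i$, substitute (\ref{U}), (\ref{cubic}) and (\ref{uAu}) in (\ref{id}). In $\ip{w}{Aw}$, subtract from $w_ip_i^x$ the left side of (\ref{G}), and do the same for $y$. Each term at site $i$ then depends only on the spins in $\Box_i$. It is bounded by a constant times products of two Lipschitz functions that vanish on the crystals, so $|h_i|\le C_0d_i^2$. This proves (a), (b) and (\ref{local}).

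\medskip\noindent\emph{Step 7: proof of (c).}
We use a lattice of discommensurations, as in the theory of commensurate-incommensurate transitions \cite{Frank,Bak}. Constants may now depend on $\eta$. Take $z=\cos\theta_j$ and $\mathbf u=-\sin\theta_j\,(1,1)/\sqrt2$, with $j=x+y$. The energy per site is the mean over $j$ of
\begin{equation}\label{helix}
-2J\cos(\theta_{j+1}-\theta_j)-\sqrt2\sin(\theta_{j+1}-\theta_j)-K\cos^2\theta_j-H\cos\theta_j .
\end{equation}
Let $\Phi$ solve $\Phi'=-\frac1{2\sqrt2}\big[\cos^22\Phi+(\eta/\pi)^2\big]^{1/2}$, so that $\Phi(\tau+\tau_0)=\Phi(\tau)-2\pi$ for some $\tau_0>0$. For large $N$ choose $\kappa\in(\tau_0/N)\mathbb Z$ with $|\kappa-|K||\le K^2$, and put
\[
\theta_j=\frac\pi2j+\Phi(\kappa j)+(-1)^j\epsilon_j,\qquad \epsilon_j=-\frac K{4\sqrt2}\sin2\Phi(\kappa j).
\]
Then $\theta_{j+1}-\theta_j-\pi/2=\kappa\Phi'-2(-1)^j\epsilon_j+O(K^2)$, and the mean of this quantity is exactly $-2\pi\kappa/\tau_0$.

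For smooth periodic $F$, summation by parts shows that the mean of $(-1)^jF(\kappa j)$ is $O(K^2)$ and that the mean of $e^{\mathrm i\pi j/2}F(\kappa j)$ is $O(K)$. Expanding (\ref{helix}) gives the energy per site
\[
-\sqrt2-\frac K2+\frac{K^2}{\tau_0}\int_0^{\tau_0}\Big[\frac{\Phi'^2}{\sqrt2}-\frac{\sin^22\Phi}{8\sqrt2}\Big]d\tau-\frac{4\pi J|K|}{\tau_0}+O(\delta K^2).
\]
By (\ref{small}), $E_0=-\sqrt2-K/2-K^2/(8\sqrt2)+O(\delta K^2)$. The excess over $E_0$ is thus
\[
\frac{K^2}{\tau_0}\Big\{\int_0^{\tau_0}\Big[\frac{\Phi'^2}{\sqrt2}+\frac{\cos^22\Phi}{8\sqrt2}\Big]d\tau-\frac{4\pi J}{|K|}\Big\}+O(\delta K^2).
\]
The integrand is at most $\sqrt2\,\Phi'^2\le\frac12|\Phi'|(|\cos2\Phi|+\eta/\pi)$, so the integral is at most $2+\eta$. On the other hand $4\pi J/|K|\ge2+2\eta$. The excess is negative for small $\delta$, and Theorem \ref{T1} is proved.

\medskip
The proof shows what each coupling does.

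(i) The DM interaction selects the period 4, and the anisotropy locks the phase of the modulation. At $K=0$ a uniform helix in (\ref{helix}) has energy $-\sqrt{2+4J^2}$, which lies below $E_0$ when $|H|\ll J$. Some anisotropy is therefore needed in this regime.

(ii) The conditions $\mathbf r=\mathbf p=0$, $v=0$ have sixteen solutions: the eight crystals and eight states of diagonal stripes. The term $J\rho_1^2\|\mathbf c\|^2$ raises the energy of the stripes. It requires both a ferromagnetic exchange and a field.

\section{Stability of the Crystal at Finite Temperatures}\label{Stability}

Let $P$ be the Gibbs measure at temperature $T$, built on the normalized uniform measure of the sphere. The couplings are fixed as in case (a) or (b) of Theorem \ref{T1}.

\begin{theorem}\label{T2}
For every $0<\varepsilon<a$ there are $c,T_0,N_0>0$ with the following property. For $T\le T_0$ and $N\ge N_0$ there are disjoint sets of configurations $\Omega_1,\dots,\Omega_8$, of equal probability, such that:

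(a) $P(\Omega_1\cup\dots\cup\Omega_8)\ge1-e^{-cN/T}$;

(b) $P\big(|\mathbf S_i-\mathbf S_i^\alpha|\ge\varepsilon\;\big|\;\Omega_\alpha\big)\le e^{-c/T}$ for every site $i$ and every $\alpha$;

(c) no change of a single spin leads from $\Omega_\alpha$ to $\Omega_\beta$ with $\beta\ne\alpha$.
\end{theorem}

We use a Peierls argument \cite{Peierls} in which the regions bounded by a contour are translated, an idea due to Dobrushin \cite{Dobrushin}. Contour expansions for continuous spins were developed in Ref.~\onlinecite{DZ}. Here the bounds (\ref{local}) allow a direct proof. The main difficulty is that the spins fluctuate along any cut, so that gluing costs energy. We choose the cut where this cost is small.

\medskip\noindent\emph{Clusters.}
Two sites are adjacent if their distance is 1, diagonals included. Paths and connected sets refer to this adjacency. We need one topological fact \cite{Timar}: if a finite subset of $\mathbb Z^2$ is connected and $O$ is a component of its complement, then the sites of $O$ adjacent to that subset form a connected set.

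Call $i$ \emph{good} if $d_i<\varepsilon$, and \emph{bad} otherwise. Two different crystals differ by at least $2a$ somewhere in every $2\times2$ block. A good site therefore has a unique \emph{label} $\alpha$, that of the nearest crystal, and adjacent good sites have the same label.

Fix a large integer $L$, specified below, and take $N\ge200L$. Write $\Gamma_k$ for the set of sites within distance $k$ of a set $\Gamma$. A \emph{cluster} is a maximal set of bad sites linked by steps of length at most $4L+1$. For a cluster $\Gamma$, the set $\Gamma_{2L}$ is connected, and all sites of $\Gamma_{4L}\setminus\Gamma$ are good. The sets $\Gamma_{2L}$ of different clusters are disjoint and not adjacent.

A cluster is \emph{small} if its diameter is at most $N/10$, and \emph{large} otherwise. A small cluster can be viewed as a subset of $\mathbb Z^2$. Its \emph{hull} is $\Gamma_{2L}$ with the holes filled. Two hulls are either nested, or disjoint and not adjacent. The layer of sites just outside a maximal hull is connected and good, and it meets no hull. Hence a path whose ends lie outside all hulls can be rerouted along these layers so as to avoid every hull.

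Call $\Gamma$ \emph{removable} if it is a small cluster, or if it is the nonempty union of all large clusters. We claim that in both cases two sites adjacent to $\Gamma$ have the same label whenever they are joined by a path avoiding $\Gamma$.
\begin{itemize}
\item For a small cluster, replace each excursion of the path outside $\Gamma_{2L}$ by a path in the boundary layer of the component that it visits.
\item For the union of the large clusters, the ends lie outside all hulls, because the $2L$-neighborhood of a large cluster cannot fit into a hole of a small one. Reroute the path around the maximal hulls.
\end{itemize}
In both cases the new path consists of good sites, which proves the claim.

Each component of the complement of a removable $\Gamma$ thus receives a label. We denote it by $\Lambda(i)$ for $i\notin\Gamma$. On $\Gamma_{4L}\setminus\Gamma$ it is the actual label of the site, as one sees by following a shortest path towards $\Gamma$.

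\medskip\noindent\emph{Choice of the cut.}
Let $\Gamma$ be removable and put $F(k)=\sum_{i\in\Gamma_k}d_i^2$. For $0\le k\le4L$,
\[
\varepsilon^2|\Gamma|\le F(k)\le4(8L+1)^2|\Gamma|.
\]
Put $\vartheta=c_0/6C_0$, and choose $L\ge20$ so large that $(1+\vartheta)^{L/4}\varepsilon^2>4(8L+1)^2$. Then $F$ cannot grow by a factor $1+\vartheta$ at every step of length 4. So there is $k\in[L,2L]$ with
\begin{equation}\label{cut}
F(k+2)-F(k-2)\le\vartheta F(k-2).
\end{equation}

Let $\Delta=\Gamma_k$ and $O^\alpha=\{i\notin\Delta:\Lambda(i)=\alpha\}$. Every path between two different sets $O^\alpha$ meets $\Gamma$, so these sets are at distance at least $2k$ from each other. Choose lattice vectors $\tau_\alpha$ of length at most 2 with $\mathbf S^\alpha_j=\mathbf S^1_{j+\tau_\alpha}$. From the configuration $\mathbf S$ we build two others:
\begin{itemize}
\item $\hat{\mathbf S}$ equals $\mathbf S$ on $\Delta$ and $\mathbf S^\alpha$ on each $O^\alpha$;
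\item $\tilde{\mathbf S}$ has $\tilde{\mathbf S}_{j+\tau_\alpha}=\mathbf S_j$ for $j\in O^\alpha$, and equals $\mathbf S^1$ on the remaining $|\Delta|$ sites.
\end{itemize}
No $5\times5$ box meets two of the translated sets $O^\alpha+\tau_\alpha$. We compare the three energies term by term in (\ref{local}).

If $\Box_i\subset\Delta$, then $h_i(\mathbf S)=h_i(\hat{\mathbf S})$. If $\Box_i\subset O^\alpha$, then $h_i(\mathbf S)=h_{i+\tau_\alpha}(\tilde{\mathbf S})$ and $h_i(\hat{\mathbf S})=0$.

Every other site $i$ lies in $\Gamma_{k+2}\setminus\Gamma_{k-2}$. It is good, and its box meets only the set $O^\alpha$ that carries its own label. Replacing spins of this box by those of $\mathbf S^\alpha$ does not increase $d_i$. So each of $h_i(\mathbf S)$, $h_i(\hat{\mathbf S})$ and $h_{i+\tau_\alpha}(\tilde{\mathbf S})$ has modulus at most $C_0d_i(\mathbf S)^2$. All remaining terms of $\tilde{\mathbf S}$ vanish.

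Applying the last inequality of (\ref{local}) to $\hat{\mathbf S}$, and then (\ref{cut}), we obtain
\begin{align}
\cH(\mathbf S)-\cH(\tilde{\mathbf S})&\ge\cH(\hat{\mathbf S})-E_0N^2-3C_0\big[F(k+2)-F(k-2)\big]\nonumber\\
&\ge\tfrac12c_0F(k-2)\ge\tfrac12c_0\varepsilon^2|\Gamma| .\label{gain}
\end{align}

\medskip\noindent\emph{Entropy.}
Constants now depend on the couplings and on $\varepsilon$, but not on $N$ or $T$. Fix $\Gamma$, $k$ and $\Lambda$. The map $\mathbf S\mapsto\tilde{\mathbf S}$ only relabels the spins outside $\Delta$. By (\ref{gain}), the configurations with these data have probability at most $e^{-c_0\varepsilon^2|\Gamma|/2T}Z'/Z$. Here $Z$ is the partition function, and $Z'$ is the partition function with the $|\Delta|$ remaining spins frozen at $\mathbf S^1$.

Let each frozen spin move within distance $T\le1$ of its position. This cap has measure $T^2/4$, and the energy changes by at most $CT$ per spin. Hence $Z\ge(e^{-C}T^2/4)^{|\Delta|}Z'$.

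We have $|\Delta|\le(4L+1)^2|\Gamma|$. There are at most $L+1$ values of $k$ and at most $8^{8|\Gamma|}$ functions $\Lambda$. For small $T$ and every nonempty set $\Gamma$, it follows that
\begin{equation}\label{peierls}
P(\Gamma\text{ is removable})\le e^{-c_2|\Gamma|/T},\qquad c_2=c_0\varepsilon^2/4 .
\end{equation}

At most $C^n$ possible clusters of $n$ sites contain a given site. A large cluster has at least $N/50L$ sites, so a union of large clusters with $n$ sites has at most $50Ln/N$ members. The number of such unions is at most $(2C)^nN^{100Ln/N}\le C'^n$. Summing (\ref{peierls}) over $n\ge N/50L$ gives, for some $c_3>0$ and small $T$,
\begin{equation}\label{large}
P(\text{there is a large cluster})\le e^{-c_3N/T}.
\end{equation}
If the hull of a small cluster of $n$ sites contains $i$, the cluster lies within distance $7Ln$ of $i$. Therefore, after decreasing $c_3$ if necessary,
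\begin{equation}\label{hull}
P(i\text{ lies in a hull})\le\sum_{n\geq1}(14Ln+1)^2C^ne^{-c_2n/T}\le e^{-c_3/T}.
\end{equation}

\medskip\noindent\emph{The eight phases.}
Suppose that there is no large cluster, and call the complement of the hulls the \emph{sea}. It is nonempty and good, and rerouting shows that it is connected. It therefore has a single label. Let $\Omega_\alpha$ be the set of configurations with no large cluster whose sea has label $\alpha$.

Lattice translations permute the $\Omega_\alpha$ transitively, so their probabilities are equal. Part (a) is (\ref{large}). In particular $P(\Omega_\alpha)\ge1/16$, and (b) follows from (\ref{hull}) with a smaller constant $c$.

For (c), let two configurations without large clusters differ only at site $j$. They have the same clusters, apart from clusters whose hulls lie within distance $N/10+7L$ of $j$. Take a site at distance $N/2$ from $j$. If it lies in a hull of the first configuration, move it to the layer just outside the maximal hull containing it. The site obtained is still farther than $N/10+7L$ from $j$. It belongs to both seas and has the same label in both. This proves Theorem \ref{T2}.

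\medskip
We draw four consequences.

(i) \emph{Long-range order.} Take $\mathbf Q=(\pi/2,\pi/2)$ and define the Bragg intensity
\[
I_N(T)=\Big\langle\Big|N^{-2}\sum_je^{\mathrm i\mathbf Q\cdot j}S_j^z\Big|^2\Big\rangle .
\]
In each crystal the Fourier amplitude has modulus $a/2$. For small $\varepsilon$ and $T$, parts (a) and (b) give
\begin{equation}\label{bragg}
\liminf_{N\to\infty}I_N(T)\ge\big(a/2-\varepsilon-2e^{-c/T}\big)^2>0 .
\end{equation}
The positional order is thus truly long-ranged, in contrast with the floating solid of Ref.~\onlinecite{Nishikawa}.

(ii) \emph{Skyrmion density.} The charge of a plaquette is bounded, and it is continuous near the crystals. By (b), the mean charge per site tends to $-\operatorname{sgn}(H)/8$ when $N\to\infty$ and then $T\to0$.

(iii) \emph{Lifetime.} Consider any MC dynamics whose steps change one spin and preserve $P$, such as the Metropolis or heat-bath algorithm. Start it from the equilibrated crystal $P(\,\cdot\,|\,\Omega_\alpha)$. At every step its law is at most $P/P(\Omega_\alpha)$. By (a) and (c), it leaves $\Omega_\alpha$ within $n$ steps with probability at most $16ne^{-cN/T}$.

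Following Ref.~\onlinecite{ElHog}, let $M$ be the overlap with the GS, averaged over time and then over sites:
\[
M=\frac1{N^2n}\sum_i\Big|\sum_{t=1}^n\mathbf S_i(t)\cdot\mathbf S_i^\alpha\Big| .
\]
By (b) its expectation obeys
\begin{equation}\label{M}
\langle M\rangle\ge1-\varepsilon^2/2-2e^{-c/T}-32\,n\,e^{-cN/T}.
\end{equation}
The order parameter therefore stays close to 1 for a time exponentially long in $N$. No relaxation law has to be assumed.

(iv) \emph{Phase transition.} We use Dobrushin's criterion (Ref.~\onlinecite{Georgii}, Chap.~8). Suppose that the oscillations of the pair energies involving any one site add up to less than $2T$. Then, whatever the one-site terms, the Gibbs state is unique and spin covariances are summable uniformly in the volume.

Each of the four bonds at a site has oscillation $2\sqrt{J^2+D^2}$, so the criterion holds for $T>4\sqrt{J^2+D^2}$. Since $\langle S_j^z\rangle$ is independent of $j$, we then have $I_N=O(N^{-2})$. Let $T_c$ be the supremum of the temperatures at which $\limsup_NI_N>0$. Together with (\ref{bragg}), this gives
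\begin{equation}
0<T_c\le4\sqrt{J^2+D^2}.
\end{equation}

\section{Concluding Remarks}\label{Concl}

We have proved that NN exchange, DM interaction, a perpendicular field and any nonzero single-ion anisotropy produce a skyrmion crystal in an open region of couplings. The crystal is the exact GS among all spin configurations, and at weak anisotropy and field its phase boundary is $J=|K|/2\pi$ to leading order. It has long-range positional order at low temperature and loses it at a finite $T_c$. In this region, the stability and the transition reported numerically in Ref.~\onlinecite{ElHog} are thus theorems.

The skyrmions are of atomic size and require $D$ to dominate $J$ and $H$. We have not computed the constants $\delta$ and $T_0$. Our results do not cover the isotropic model at $D=J$, where the simulations of Ref.~\onlinecite{Nishikawa} indicate that positional order is only algebraic. They also leave open the order of the transition and the stretched exponential relaxation reported in Ref.~\onlinecite{ElHog}. Apart from the smoothness and translation invariance of $\cH$, the proof of Theorem \ref{T2} uses only the bounds (\ref{local}). It would apply in the same way to a commensurate crystal of larger skyrmions, unique up to translation, for which these bounds can be established.

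\end{document}
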